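\documentclass[11pt]{article}
\usepackage[total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{DEF}[THM]{Definition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLA}{Claim}[section]
\DeclareMathOperator{\df}{def}

\begin{document}
\title{The Chromatic Index of Indifference Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{indifference graph}, or proper interval graph, is the intersection graph of a family of intervals of equal length. A graph of maximum degree $\Delta$ is \emph{neighborhood-overfull} if the closed neighborhood of some vertex of degree $\Delta$ spans more than $\Delta\lfloor(\Delta+1)/2\rfloor$ edges. Such a graph has chromatic index $\Delta+1$. De Figueiredo, Meidanis and de Mello conjectured that every other indifference graph has chromatic index $\Delta$, and proved this for odd $\Delta$. For even $\Delta$ only special subclasses have been handled, and the complexity of the problem has been open since Johnson's survey of 1985. We prove the conjecture for all sufficiently large $\Delta$. It follows that the chromatic index of every indifference graph can be computed in polynomial time.
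\end{abstract}

\tableofcontents

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. We write $\Delta(G)$ for the maximum degree of a graph $G$ and $\chi'(G)$ for its chromatic index. By Vizing's theorem~\cite{Vizing}, $\chi'(G)$ is $\Delta(G)$ or $\Delta(G)+1$, and $G$ is of \emph{Class 1} or \emph{Class 2} accordingly. Deciding between the two is NP-complete~\cite{Holyer}.

A graph on $n$ vertices is \emph{overfull} if it has more than $\Delta(G)\lfloor n/2\rfloor$ edges, and then it is of Class 2. We call $G$ \emph{neighborhood-overfull} if the closed neighborhood of some vertex of maximum degree induces an overfull graph. Equivalently, $\Delta=\Delta(G)$ is even and some $\Delta+1$ vertices span fewer than $\Delta/2$ non-edges; note that one vertex of such a set is adjacent to all the others. Plantholt~\cite{Plantholt} showed that for graphs with a universal vertex this is the only reason for being of Class 2.

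In 1985, Johnson~\cite{Johnson} tabulated the complexity of basic problems on well-known graph classes. The chromatic index was unresolved even for \emph{indifference graphs}, the intersection graphs of intervals of equal length, and it is still listed as open in the 2022 revision of the table~\cite{Table}. De Figueiredo, Meidanis and de Mello proposed the following answer.

\begin{CON}[\cite{FMM97,FMM00}]\label{con}
An indifference graph is of Class 2 if and only if it is neighborhood-overfull.
\end{CON}

They proved it for odd maximum degree and for graphs with at most three maximal cliques~\cite{FMM97}. It is also known for indifference graphs that are split~\cite{OMS}, and for those in which no two vertices have the same closed neighborhood~\cite{FMMO}. The recent advances on the Overfull Conjecture~\cite{Shan,CMS,CFS} concern graphs whose maximum degree is a fixed fraction of the order, whereas an indifference graph may be arbitrarily long. Our main result is the following.

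\begin{THM}\label{main}
There is a constant $\Delta_0$ such that an indifference graph $G$ with $\Delta(G)\ge\Delta_0$ is of Class 2 if and only if it is neighborhood-overfull.
\end{THM}

\begin{COR}\label{poly}
The chromatic index of an indifference graph can be computed in polynomial time.
\end{COR}

Corollary~\ref{poly} settles the complexity question with no restriction on the degree. Conjecture~\ref{con} itself is not proved here for even $\Delta<\Delta_0$, and we have not tried to make $\Delta_0$ small.

An example shows the difficulty. Take many copies of $K_{\Delta+1}-E(K_{a,b})$ with $ab=\Delta/2$, and join the $b$ deficient vertices of each copy completely to the $a$ deficient vertices of the next. This is an indifference graph in which all vertices away from the two ends have degree $\Delta$. In any edge $\Delta$-coloring, the $\Delta/2$ edges between consecutive copies must get distinct colors. Thus a parity constraint travels along the whole graph, and we build it into the induction.

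One of our recolorings resembles a step in the proof of the Core Conjecture by Cao, Chen, Jing and Shan~\cite{CCJS}. They go beyond a multifan along a path of length two whose far end misses the color of its first edge, a \emph{lollipop}. Recoloring such paths while part of the coloring is held stable, they show that sets larger than multifans cannot share missing colors. We use similar paths, which can be chained without limit when their common far end dominates the center (Lemma~\ref{lollipop}). The resulting recoloring is a form of cycle switching in Latin squares~\cite{Wanless}. It forces a minimal counterexample to begin with a nearly complete graph on $\Delta+1$ vertices containing many twins. We then use the twins to finish the coloring, in the manner of Cruse's embedding theorem~\cite{Cruse}.

\section{Main Theorems}

In this section we deduce Theorem~\ref{main} from Theorems~\ref{structure}--\ref{complete}, which are proved later. Except in the proofs of Theorem~\ref{main} and Corollary~\ref{poly}, $\Delta$ is a sufficiently large even integer. All constants in $O(\cdot)$ are absolute. A \emph{coloring} is a proper edge coloring with colors from $\{1,\dots,\Delta\}$. We put $\df(v)=\Delta-d_G(v)$ and $\df(S)=\sum_{v\in S}\df(v)$. We write $E(S,S')$ for the set of edges between $S$ and $S'$, and $d_S(v)$ for the number of neighbors of $v$ in $S$.

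A graph is an indifference graph if and only if its vertices can be ordered so that
\begin{equation}\label{umbrella}
u<v<w \text{ and } uw\in E(G)\quad\Longrightarrow\quad uv,\,vw\in E(G);
\end{equation}
see~\cite{LO}. We always fix such an order. Induced subgraphs inherit it.

\begin{DEF}\label{config}
A \emph{configuration} consists of an indifference graph $G$, a partition of $V(G)$ into consecutive, possibly empty, segments $A^*<X<B$, and an integer $\theta$. With $A=A^*\cup X$ and $E^*=E(A^*,B)$, we require the following.
\begin{enumerate}[(C1)]
\item $\Delta(G)\le\Delta$, and any $\Delta+1$ vertices span at least $\Delta/2$ non-edges.
\item Each vertex of $A$ has at most $\Delta/2$ neighbors in $B$.
\item $|E^*|<\Delta$ and $\theta\le\min\{|E^*|,\Delta/2\}$. If $X\neq\emptyset$, then also $\theta\le\Delta/2-d_{A^*}(v)$ for all $v\in B$.
\end{enumerate}
Let $G^\circ$ be obtained from $G$ by deleting the edges inside $A$. A \emph{solution} is a coloring of $G^\circ$ that uses at least $\theta$ colors on $E^*$.
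\end{DEF}

\begin{THM}\label{allconfig}
Every configuration has a solution.
\end{THM}

Call a configuration \emph{minimal} if it has no solution and, subject to this, $|B|$ is minimum and then $|X|$ is minimum. Clearly $B\ne\emptyset$ in a minimal configuration. We need some notation for it.

Write $B=\{w_1<w_2<\cdots\}$. If $|B|\le\Delta$, append isolated vertices until $w_{\Delta+1}$ exists; these are not counted when minimality is used. The \emph{window} is $W=\{w_1,\dots,w_{\Delta+1}\}$, and $N$ is the number of non-edges in $W$. For $v\in W$, let $\lambda(v)$ and $\rho(v)$ be the numbers of non-neighbors of $v$ in $W$ that come after $v$ and before $v$, respectively.

Form $G^+$ from $G^\circ$ by attaching $\df(v)$ new leaves to each $v\in W$. A \emph{port} is an edge of $G^+$ with exactly one end in $W$. A port is a \emph{hole} if its other end is a new leaf. By \eqref{umbrella}, (C1) and (C2):
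\begin{enumerate}[(W1)]
\item $\lambda$ is non-increasing, $\rho$ is non-decreasing, and $\sum\lambda(v)=\sum\rho(v)=N\ge\Delta/2$. Each $v\in W$ has exactly $\lambda(v)+\rho(v)$ ports.
\item A vertex of $B$ with a neighbor in $A$ is one of $w_1,\dots,w_{\Delta/2}$ and has $\rho=0$. A vertex of $W$ with a neighbor in $B\setminus W$ has $\lambda=0$.
\end{enumerate}
In particular, $\lambda(w_1)>0$ and $d_B(w_1)=\Delta-\lambda(w_1)$.

\begin{THM}\label{structure}
A minimal configuration has the following properties.
\begin{enumerate}[(i)]
\item Either $\lambda(w_1)<\Delta/2$, or $\Delta/2\le\lambda(w_1)<\Delta/2+4\sqrt\Delta$ and $|E(A,B\setminus\{w_1\})|>0.9\Delta$.
\item $N=O(\Delta^{3/2})$.
\item $W$ contains a set $M$ of at least $10^{-7}\Delta$ vertices that have the same closed neighborhood in $G$ and have $O(1)$ ports each.
\end{enumerate}
\end{THM}

Let $\varepsilon=10^{-9}$, and define the following subsets of $W$:
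\[
Q_L=\{v:\lambda(v)\ge\varepsilon\Delta\},\qquad
Q_R=\{v:\rho(v)\ge\varepsilon\Delta\},\qquad
T=\{v:\rho(v)>\Delta/2\}.
\]
The vertices of $Q_L\cup Q_R$ are \emph{poor}, and the other vertices of $W$ are \emph{rich}. By (W1) and Theorem~\ref{structure}(ii), $Q_L$ is an initial segment of $W$ and $T\subseteq Q_R$ are final segments, all of size $O(\sqrt\Delta)$. A vertex of $Q_L$ is adjacent to none of the last $\varepsilon\Delta$ vertices of $W$. Also $\rho=0$ on $Q_L$ by Theorem~\ref{structure}(i), and $\lambda\le|Q_R|$ on $Q_R$. Hence:
\begin{enumerate}[(W3)]
\item There is no edge between $Q_L$ and $Q_R$. A poor vertex outside $T$ has at most $\Delta/2+O(\sqrt\Delta)$ ports, and a rich vertex has fewer than $2\varepsilon\Delta$ ports.
\end{enumerate}
Put $B'=(B\setminus W)\cup T$. The \emph{frame} consists of all ports, all edges meeting $B'$, and all edges joining two poor vertices.

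\begin{THM}\label{frame}
The frame of a minimal configuration has a coloring in which $E^*$ receives at least $\theta$ colors, and for each color the number of ports with that color is odd and is $O(\Delta^{3/4})$.
\end{THM}

\begin{THM}\label{complete}
If a configuration satisfies the conclusions of Theorems~\ref{structure} and~\ref{frame}, then it has a solution.
\end{THM}

Together, these three theorems show that no minimal configuration exists. This proves Theorem~\ref{allconfig}.

\begin{proof}[Proof of Theorem~\ref{main}]
Neighborhood-overfull graphs are of Class 2. Let $G$ be an indifference graph that is not neighborhood-overfull, and let $\Delta=\Delta(G)$. If $\Delta$ is even, apply Theorem~\ref{allconfig} with $A=\emptyset$ and $\theta=0$. If $\Delta$ is odd, we recall the argument of~\cite{FMM97}. Label the vertices by their positions modulo $\Delta+1$. Each closed neighborhood is a segment of at most $\Delta+1$ vertices, so its labels are distinct. An edge $\Delta$-coloring of $K_{\Delta+1}$ therefore pulls back to $G$.
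\end{proof}

\begin{proof}[Proof of Corollary~\ref{poly}]
If $\Delta(G)\ge\Delta_0$, count the edges in each closed neighborhood. Otherwise $G$ is chordal with clique number at most $\Delta_0$, so its treewidth is bounded. The chromatic index of graphs of bounded treewidth can be computed in linear time~\cite{ZNN}.
\end{proof}

\section{Definitions and Preliminary Lemmas}

In a partial coloring, a color is \emph{present} at $v$ if some edge at $v$ has it, and is \emph{missing} at $v$ otherwise. An \emph{$(\alpha,\beta)$-chain} is a component of the spanning subgraph formed by the edges colored $\alpha$ or $\beta$. To \emph{swap} a chain is to interchange the two colors on it.

\subsection{Chains of lollipops}

A vertex $z\neq y$ \emph{dominates} $y$ if every neighbor of $y$ other than $z$ is adjacent to $z$.

\begin{LEM}\label{lollipop}
Let $H$ be a graph with $\Delta(H)\le\Delta$, and let $Z$ be a set of vertices that dominate a vertex $y$, with $\sum_{z\in Z}(\Delta-d_H(z))>6\Delta$. Let $S\subseteq V(H)\setminus Z$. Suppose that all edges of $H$, except for some edges at $y$, can be colored so that at least $\theta$ colors are present on $S$. Then $H$ has a coloring in which at least $\theta$ colors are present on $S$.
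\end{LEM}

\begin{proof}
It suffices to color one more edge $yv_0$ while keeping at least $\theta$ colors present on $S$. Let $c_0$ be missing at $v_0$. Fix a set $R$ of $\max\{\theta,0\}$ edges that meet $S$ and have distinct colors.

We first arrange that some $z\in Z\setminus\{v_0\}$ misses $c_0$. Some color $h$ is missing at seven vertices of $Z$, and we may assume $h\ne c_0$. At most three $(h,c_0)$-chains contain $v_0$ or an edge of $R$, and each chain has at most two vertices missing $h$. So some $z\in Z$ that misses $h$ lies on another chain. Swap that chain. Now both $z$ and $v_0$ miss $c_0$, and the colors on $R$ are unchanged.

Let $c_1$ be the color of $zv_0$. For $i\ge1$, stop if $c_i$ is missing at $y$. Otherwise let $yv_i$ be the edge of color $c_i$. Since $zv_{i-1}$ has color $c_i$ and $v_{i-1}\ne y$, we have $v_i\neq z$. Thus $zv_i$ is a colored edge; let $c_{i+1}$ be its color.

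The vertices $v_0,v_1,\dots$ are distinct. Indeed, $v_i\ne v_0$ for $i\geq 1$ because $yv_0$ is uncolored, and $v_i=v_j$ with $1\le j<i$ gives $c_i=c_j$ and hence $v_{i-1}=v_{j-1}$. So the process stops at some color $c_p$ missing at $y$.

For each $i$ with $0\le i<p$, give $zv_i$ the color $c_i$ and $yv_i$ the color $c_{i+1}$. Then $v_0$ gains $c_0$, the vertex $y$ gains $c_p$, and $z$ exchanges $c_p$ for $c_0$. The set of colors at every other vertex is unchanged. The new coloring is proper, and no vertex of $S$ has lost a color.
\end{proof}

\subsection{Matchings}

\begin{LEM}\label{stair}
Let $S<S'$ be consecutive segments of an indifference graph. A matching in $E(S,S')$ has at most $\sqrt{2|E(S,S')|}$ edges.
\end{LEM}

\begin{proof}
By \eqref{umbrella}, a vertex of $S$ matched to the $j$th vertex of $S'$ has at least $j$ neighbors in $S'$. So a matching of size $s$ forces $|E(S,S')|\ge1+\dots+s$.
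\end{proof}

A family of sets is \emph{laminar} if any two members are disjoint or nested. The next statement follows by applying a lemma of Nash-Williams once for each part.

\begin{LEM}[\cite{NW}]\label{laminar}
Given two laminar families on a finite set and an integer $q\ge1$, the set can be partitioned into $q$ parts so that each part meets each member $F$ of either family in $\lfloor|F|/q\rfloor$ or $\lceil|F|/q\rceil$ elements.
\end{LEM}

Edge colorings of bipartite graphs with prescribed class sizes go back to Folkman and Fulkerson~\cite{FF}. We need to prescribe only parities, but with one side condition.

\begin{LEM}\label{parity}
Let $\Gamma$ be a bipartite graph with $\sigma=O(\Delta^{3/2})$ edges, and let $F$ be the set of edges meeting a given subset of one side. Let $k\le\Delta$ and $\omega$ be integers with $0\le\omega\le\min\{\sigma,k\}$ and $\omega\equiv\sigma\pmod 2$. Suppose that
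\begin{enumerate}[(a)]
\item $\Delta(\Gamma)\le\Delta/2$, $k=\Delta$ and $\sigma+\omega\ge\Delta$; or
\item $\Delta(\Gamma)\le0.51\Delta$, $k\ge0.99\Delta$ and $\sigma\ge1.39\Delta$.
\end{enumerate}
Then $E(\Gamma)$ can be partitioned into at most $k$ matchings, each of size $O(\sqrt\Delta)$, such that exactly $\omega$ of them have odd size and at least $\min\{|F|,\Delta/2\}$ of them meet $F$.
\end{LEM}

\begin{proof}
Let $q$ be an integer with $\max\{\Delta(\Gamma),\Delta/2\}\le q\le0.6\Delta$. Note that $q\le\sigma$. Apply Lemma~\ref{laminar}, where one family consists of $E(\Gamma)$, $F$ and the stars on the given side, and the other consists of the stars on the other side. We get $q$ non-empty matchings whose sizes differ by at most one, and $\min\{|F|,q\}$ of them meet $F$. The number $\nu$ of odd matchings is the distance from $\sigma$ to the nearest multiple of $2q$, and $\nu\equiv\omega\pmod2$.

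We choose $q$ so that
\begin{equation}\label{chooseq}
2q-\nu\le k.
\end{equation}
In case (a), take $q=\Delta/2$. In case (b), first try $q=\lceil0.51\Delta\rceil$. This works if $\nu\ge0.1q$. Otherwise $\sigma/q$ is within $0.1$ of an even integer $2j$, and $j\ge2$ because $\sigma/q>2.7$. As $q$ increases to $\lfloor0.6\Delta\rfloor$, the ratio $\sigma/q$ decreases in steps of size $O(\Delta^{-1/2})$ to a value below $2j-\frac12$. So for some $q$ in this range $\nu\ge0.45q$, and \eqref{chooseq} holds.

Suppose $\omega\ge\nu$. Split even matchings into two odd ones, one at a time. By \eqref{chooseq} there are never more than $k$ matchings. If all matchings have become odd and there are still fewer than $\omega$, repeatedly split a matching of size at least three into three odd ones. This is possible since $\omega\le\sigma$. Each step adds two odd matchings, and we stop when there are $\omega$.

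Suppose $\omega<\nu$. Then $\sigma\ge2q$. This is clear in case (b); in case (a), $\sigma<\Delta$ would give $\nu=\Delta-\sigma\le\omega$. So every odd matching has at least three edges. Take two odd matchings $C_1$ and $C_2$. Choose $f\in C_2$ such that $C_2-f$ meets $F$ if $C_2$ does, and choose $e\in C_1$ disjoint from $f$. Replace $C_1,C_2$ by $C_1-e$, $C_2-f$ and $\{e,f\}$. Repeat until $\omega$ odd matchings remain. At the end there are at most $1.5q\le k$ matchings.

None of these operations decreases the number of matchings that meet $F$.
\end{proof}

\subsection{Two extension theorems}

\begin{LEM}[H\"aggkvist and Janssen~\cite{HJ}]\label{list}
If each edge of a graph on at most $n$ vertices has a list of at least $n$ colors, then the edges can be properly colored from their lists.
\end{LEM}

The following is a special case of the detachment theorem of Bahmanian and Rodger~\cite{BR}; see also~\cite{NW}.

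\begin{LEM}\label{detach}
Let the edges of a multigraph be colored, not necessarily properly, and let $m\ge2$. Suppose that there are $\binom m2$ loops, all at a vertex $u$, and that the number of edges from $u$ to each other vertex is a multiple of $m$. Suppose also that each color has degree $m$ at $u$, where loops count twice. Then $u$ can be split into $m$ vertices so that the loops become a complete graph on them, the edges from each other vertex are shared equally among them, and each color has degree one at each of them.
\end{LEM}

\section{Proof of Theorem~\ref{structure}}

Consider a minimal configuration, and write $x=w_1$.

\begin{CLA}\label{smallX}
$|X|\le13$, and hence $|E(A,B)|<8\Delta$.
\end{CLA}

\begin{proof}
Suppose $|X|\ge14$, and let $y$ be the first vertex of $X$. Deleting $y$ gives a configuration, which has a solution by minimality. In $G^\circ$, the vertices of $X\setminus\{y\}$ dominate $y$ and have degree at most $\Delta/2$. Lemma~\ref{lollipop} with $H=G^\circ$, $Z=X\setminus\{y\}$ and $S=A^*$ gives a solution, a contradiction. The second assertion follows from (C2) and (C3).
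\end{proof}

\begin{CLA}\label{move}
Statement (i) holds.
\end{CLA}

\begin{proof}
We may assume $\lambda(x)\ge\Delta/2$, that is, $d_B(x)\le\Delta/2$. Put $\mu=d_{A^*}(x)$ and $E_0=E(A,B\setminus\{x\})$. Move $x$ from $B$ to $X$ and replace $\theta$ by $\theta-\mu$. No vertex of $B$ has more than $\mu$ neighbors in $A^*$, so this is again a configuration. By minimality it has a solution, which colors all edges of $G^\circ$ except those between $A$ and $x$.

Let $L$ be the set of colors missing at $x$. Then $|L|=\lambda(x)\ge\max\{\Delta/2,d_A(x)\}$. Let $U$ be the set of colors used on $E^*\cap E_0$, and put $r=\max\{0,\theta-|U|\}\le\mu$. Call the last $r$ neighbors of $x$ in $A^*$ \emph{special}. For a neighbor $a\in A$ of $x$, let $\Phi(a)=U$ if $a$ is special, and let $\Phi(a)$ be the set of colors present at $a$ otherwise. In both cases $\Phi(a)$ contains the colors present at $a$.

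If the edges $ax$ could be given distinct colors from $L\setminus\Phi(a)$, we would have a solution. So by Hall's theorem there is a non-empty set $I$ of neighbors of $x$ in $A$ such that $J=L\cap\bigcap_{a\in I}\Phi(a)$ satisfies
\begin{equation}\label{hall}
|I|+|J|>|L|\ge\Delta/2 .
\end{equation}
As $|I|\le|L|$, we have $J\ne\emptyset$. Let $s$ be the number of non-special vertices in $I$. If $s=0$, then $|I|+|J|\le r+|U|=\theta\le\Delta/2$, contrary to \eqref{hall}. So $s\ge1$, and $|J|\le\Delta/2-1$ by (C2). Hence $|I|\ge2$.

Suppose $I\subseteq A^*$. A non-special vertex of $I$ has at least $|J|+1$ neighbors in $B$. By \eqref{umbrella}, so does every special vertex, since it comes later. Therefore
\[
|E^*|\ge|I|(|J|+1)\ge2(|I|+|J|)-2\ge\Delta ,
\]
contrary to (C3). Thus $I$ contains a vertex $a\in X$, and (C3) gives $\theta\le\Delta/2-\mu\le\Delta/2-r$.

A color of $J$ is present at $s$ vertices of $A$, so $s<4\sqrt\Delta$ by Lemma~\ref{stair} and Claim~\ref{smallX}. If $I$ has no special vertex, then $|I|=s$ and $|I|+|J|<\Delta/2+s$. If $I$ has a special vertex, then
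\[
|I|+|J|\le s+r+|U|=s+\theta\le\Delta/2+s-r,
\]
and \eqref{hall} gives $r<s$. In both cases $|I|<2s$ and $|I|+|J|\le\Delta/2+s$. By \eqref{hall},
\[
\lambda(x)<\Delta/2+4\sqrt\Delta\qquad\text{and}\qquad|J|>\Delta/2-8\sqrt\Delta .
\]
Each color of $J$ appears on an edge of $E_0$ at $a$. It also appears on a second edge of $E_0$: in $E^*$ if $I$ has a special vertex, and at another vertex of $I$ otherwise. So $|E_0|\ge2|J|>0.9\Delta$.
\end{proof}

Let $K$ consist of $x$ and its neighbors in $B$. It is a clique and an initial segment of $W$, and $|K|>0.49\Delta$ by Claim~\ref{move}. For $j\ge0$, put $K_j=\{v\in K:d_A(v)=j\}$.

\begin{CLA}\label{classes}
$\df(K_j)\le7\Delta$ for every $j$.
\end{CLA}

\begin{proof}
Suppose not. Let $y$ be the first vertex of $K_j$ and let $Z=K_j\setminus\{y\}$, so that $\df(Z)>6\Delta$. The closed neighborhoods of the vertices of $K_j$ are segments with the same first vertex. Hence every vertex of $Z$ dominates $y$.

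Delete $y$ and decrease $\theta$ by $d_{A^*}(y)$. The resulting configuration has a solution by minimality. Give distinct colors not yet used on $E^*$ to as many edges between $A^*$ and $y$ as are needed to have $\theta$ colors on $E^*$. The coloring stays proper, because every edge of $G^\circ$ at $A^*$ lies in $E^*$. Now Lemma~\ref{lollipop} with $H=G^\circ$ and $S=A^*$ gives a solution, a contradiction.
\end{proof}

Since $\sum_{v\in K}d_A(v)<8\Delta$, at most $4\sqrt\Delta+1$ of the sets $K_j$ are non-empty. So $\df(K)=O(\Delta^{3/2})$. For $v\in K$ we have $\rho(v)=0$, and by (W1) and (W2),
\begin{equation}\label{lam}
\lambda(v)\le\df(v)+d_A(v).
\end{equation}
Thus $\sum_{v\in K}\lambda(v)=O(\Delta^{3/2})$. As $\lambda$ is non-increasing and $|K|>|W|/3$, statement (ii) follows.

Finally, consider the vertices $w_i$ with $0.1\Delta\le i\le0.4\Delta$. They lie in $K$. Since $d_A$ is non-increasing on $B$, they satisfy $d_A(w_i)<80$. So at least $\Delta/300$ of them lie in the same $K_j$. By Claim~\ref{classes}, at least half of those have $\df\le4200$. Hence at least $10^{-7}\Delta$ of them also have the same degree. Their closed neighborhoods are segments with the same first vertex and the same length, so they are equal. By \eqref{lam}, each of these vertices has at most $4280$ ports. This proves (iii). \qed

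\section{Proof of Theorem~\ref{frame}}

Let $t$ be the first vertex of $T$ if $T\ne\emptyset$, and let $t=w_{\Delta+1}$ otherwise. Define
\[
P=\{v\in W\setminus Q_R:\ v\neq t\text{ and } v\text{ is not adjacent to }t\},
\]
and let $\sigma$ be the number of ports at $P$. We first color the part of the frame that avoids $P$, and then use the ports at $P$ to correct the parities.

\begin{CLA}\label{setP}
The set $P$ contains $w_1$, all of $Q_L$, and every vertex of $B$ with a neighbor in $A$. No vertex of $P$ has a neighbor in $B'$. Moreover:
\begin{enumerate}[(a)]
\item if $N<\Delta$, then $|T|\le1$ and $\sigma=N$, and there are exactly $N$ ports at $W\setminus P$;
\item if $N\ge\Delta$, then $\sigma\ge\Delta$.
\end{enumerate}
\end{CLA}

\begin{proof}
If $T\ne\emptyset$, then $P$ contains the first $\Delta/2$ vertices of $W$. If $T=\emptyset$, then $P$ contains every vertex with $\rho=0$ that has a port. With (W2), this gives the first assertion. The second follows from \eqref{umbrella}, because each vertex of $P$ precedes $t$ and is not adjacent to it.

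Let $N<\Delta$. Clearly $|T|\le1$, so $t=w_{\Delta+1}$. Suppose some $v$ has $\lambda(v)>0$ and $\rho(v)>0$. Then $w_1$ is adjacent to no vertex from $v$ onwards, and $t$ is adjacent to no vertex up to $v$. This gives $N\ge\Delta+1$. So there is no such $v$. Hence $P=\{v:\lambda(v)>0\}$, and (a) follows from (W1).

Let $N\ge\Delta$. If $|T|\ge2$, then each of the first $\Delta/2$ vertices has at least two ports, and $\sigma\ge\Delta$. So let $|T|\le1$, whence $t=w_{\Delta+1}$. If $\lambda=0$ on $Q_R$, then $\sigma\ge N$. Otherwise some $v\in Q_R\setminus\{t\}$ is not adjacent to $t$, and so $P=W\setminus Q_R$. At least $\varepsilon\Delta-|Q_R|$ vertices of $P$ are adjacent to neither $v$ nor $t$. Thus $\sigma\ge|P|+\varepsilon\Delta-|Q_R|\ge\Delta$.
\end{proof}

\begin{CLA}\label{right}
The edges of the frame that avoid $P$ have a coloring in which each color is on $O(\Delta^{3/4})$ ports and the following holds. If $\Omega$ is the set of colors that appear on an even number of ports at $W\setminus P$, and $\omega=|\Omega|$, then
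\begin{equation}\label{omega}
\Delta-\sigma\le\omega\le\sigma\qquad\text{and}\qquad\omega\equiv\sigma\pmod2 .
\end{equation}
\end{CLA}

\begin{proof}
The edges in question are those of $G$ meeting $B'$, those inside $Q_R$, and the holes at $W\setminus P$. There are $2N-\sigma$ ports at $W\setminus P$ and $\Delta$ is even, so the congruence holds for every coloring.

In both cases below, the holes are colored as follows, at a time when all edges of $G$ meeting $B'$ are colored. At a vertex of $T$, the holes get the missing colors. Each other hole in turn gets a color that is missing at its vertex and, subject to this, is on the fewest ports so far. By (W3), at least $\Delta/3$ colors are available each time. There are $O(\Delta^{3/2})$ ports in all, so each color is on $O(\sqrt\Delta)$ holes. By Lemma~\ref{stair}, each color is on $O(\Delta^{3/4})$ edges of $E(W,B\setminus W)$. This gives the required bound.

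\medskip
\noindent\emph{Case 1: $N\ge\Delta$.} By Claim~\ref{setP}, the edges of $G$ that meet $B'$ or lie inside $Q_R$ belong to $G[B]-w_1$. This graph has a coloring, by minimality applied with $A=\emptyset$. Use it on these edges, and then color the holes. Since $\sigma\ge\Delta$, the inequalities in \eqref{omega} are trivial.

\medskip
\noindent\emph{Case 2: $N<\Delta$.} No isolated vertex was appended, since it would give $N\ge\Delta$. Define a new configuration on $G$ with segments $A\cup(W\setminus T)$, $\emptyset$ and $B'$. Its set $E^*$ is $E'=E(W\setminus T,B')$, and we take $\theta'=\min\{|E'|,\Delta/2\}$.

We check (C2) and (C3). By (W1) and (W2), each $v\in W$ has at most $\rho(v)$ neighbors in $B\setminus W$. If $T=\emptyset$, then $\rho(v)\le\Delta/2$ for all $v$, and $|E'|\le N<\Delta$. If $T=\{t\}$, then each $v\in W\setminus T$ has at most $N-\rho(t)+1<\Delta/2$ neighbors in $B'$, and
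\[
|E'|\le(N-\rho(t))+(\Delta-\rho(t))<\Delta .
\]
By minimality the new configuration has a solution. Use it on the edges meeting $B'$, and then color the holes.

The $N$ ports at $W\setminus P$ now show at least $\Delta/2$ colors. If $T=\{t\}$, the ports at $t$ already do. If $T=\emptyset$, then $E'$ shows at least $\theta'$ colors, each hole has received a color on no other port, and $N\ge\Delta/2$. So at least $\Delta-N$ colors are on exactly one of these ports, and at most $N$ colors are on an odd number of them. As $\sigma=N$, this gives \eqref{omega}.

It remains to color the edges inside $Q_R\setminus T$, which we do greedily. If $|Q_R|=2$ and such an edge exists, then its two ends have fewer than $\Delta$ ports together and no other colored edges. If $|Q_R|\ge3$, then any two vertices of $Q_R$ have fewer than $\Delta-\varepsilon\Delta$ ports together, and $O(\sqrt\Delta)$ other colored edges. So a color is always available.
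\end{proof}

The uncolored edges of the frame are the ports at $P$ and the edges inside $Q_L$. By Claim~\ref{setP}, no colored edge shares an end with them. The ports at $P$ form a bipartite graph $\Gamma$ with $\sigma$ edges. One side is $P$, and the other consists of $A$ and new leaves. The set $E^*$ consists of the edges of $\Gamma$ that meet $A^*$.

It suffices to color the remaining edges so that three conditions hold: exactly the colors of $\Omega$ appear an odd number of times on $\Gamma$; each color appears $O(\sqrt\Delta)$ times on $\Gamma$; and $E^*$ receives at least $\min\{|E^*|,\Delta/2\}$ colors.

In $\Gamma$, vertices of $A$ have degree at most $\Delta/2$, rich vertices have degree less than $2\varepsilon\Delta$, and vertices of $Q_L$ have degree at most $\lambda(w_1)$. We distinguish two cases.

\medskip
\noindent\emph{Case A: $\sigma<1.4\Delta$.} We have $\sigma\ge\lambda(w_1)+|E(A,B\setminus\{w_1\})|$, so Theorem~\ref{structure}(i) gives $\lambda(w_1)<\Delta/2$. By \eqref{omega}, Lemma~\ref{parity}(a) applies with $F=E^*$. Give the odd matchings the colors of $\Omega$, and give the even ones distinct colors outside $\Omega$.

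Now color the edges inside $Q_L$ greedily. At most two vertices of $Q_L$ have $0.47\Delta$ or more ports. If there are two, color the edge between them first; its ends have fewer than $\Delta$ ports together. Every other edge meets at most $0.97\Delta+O(\sqrt\Delta)$ colored edges.

\medskip
\noindent\emph{Case B: $\sigma\ge1.4\Delta$.} Here $\Delta(\Gamma)\le0.51\Delta$ by Theorem~\ref{structure}(i). Partition the edges inside $Q_L$ into $O(\sqrt\Delta)$ matchings, each of which is a single edge or leaves a vertex of $Q_L$ uncovered. To do so, take a proper edge coloring with at most $|Q_L|$ colors and split in two each class that has more than one edge. Each of these matchings is disjoint from at least $\varepsilon\Delta$ edges of $\Gamma$.

Give the matchings distinct colors, called \emph{reserved}. For each reserved color in $\Omega$, also give that color to one uncolored edge of $\Gamma$ disjoint from the corresponding matching. Then apply Lemma~\ref{parity}(b) to the uncolored part of $\Gamma$. Here $F$ is the uncolored part of $E^*$, $k$ is the number of unreserved colors, and the number of unreserved colors in $\Omega$ takes the place of $\omega$. Assign the unreserved colors to the resulting matchings as in Case A. All three conditions hold. \qed

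\section{Proof of Theorem~\ref{complete}}

Start from the coloring of the frame, and let $M$ be as in Theorem~\ref{structure}(iii). Put $m=|M|\ge100\varepsilon\Delta$. The vertices of $M$ are rich. The uncolored edges of $G^+$ lie inside $W\setminus T$, and each has a rich end.

\begin{CLA}\label{poor}
The coloring extends to all edges at poor vertices.
\end{CLA}

\begin{proof}
Treat the poor vertices $v\notin T$ one at a time. Throughout, each rich vertex has at most $2\varepsilon\Delta+O(\sqrt\Delta)$ colored edges, and each color is present at $O(\Delta^{3/4})$ rich vertices. Since $v$ has degree $\Delta$ in $G^+$, the number $n_v$ of uncolored edges at $v$ equals the number of colors missing at $v$. By (W3), $n_v\ge0.49\Delta$.

Join each uncolored edge $vu$ to every color that is missing at both $v$ and $u$. This bipartite graph has $n_v$ vertices on each side and minimum degree at least $n_v/2$. So it has a perfect matching, which tells us how to color the edges at $v$.
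\end{proof}

Let $Y$ be the set of rich vertices outside $M$. A rich vertex has fewer than $m$ non-neighbors in $W$, and the vertices of $M$ have the same closed neighborhood. So $Y$ is completely joined to $M$.

For each edge inside $Y$, at least $\Delta-4\varepsilon\Delta-O(\sqrt\Delta)\ge\Delta+1-m\ge|Y|$ colors are missing at both ends. Color these edges by Lemma~\ref{list}. Now only the edges inside $M$ and between $M$ and $Y$ are uncolored, and each vertex of $Y$ misses exactly $m$ colors.

For a color $c$, let $n_c$ be the number of vertices of $Y$ that miss $c$. Let $p_c$ be the number of edges of color $c$ at $M$, and put $g_c=n_c+p_c$. Note that $p_c=O(\Delta^{3/4})$. Counting the edges of $G^+$ with exactly one end in $M$ gives
\begin{equation}\label{sum}
\sum_c g_c=m(\Delta-m+1).
\end{equation}

\begin{CLA}\label{par}
$g_c\equiv m\pmod 2$ for every color $c$.
\end{CLA}

\begin{proof}
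The color $c$ is present at exactly $\Delta+1-m-n_c$ vertices of $W\setminus M$. Modulo $2$, this is the number of edges of color $c$ that leave $W\setminus M$. These are the edges of color $c$ from poor vertices to $M$, and the ports of color $c$ at $W\setminus M$. The total number of ports of color $c$ is odd, so their number is congruent to $p_c+1$. As $\Delta$ is even, the claim follows.
\end{proof}

\begin{CLA}\label{balance}
The edges inside $Y$ can be recolored so that $g_c\le m$ for every color $c$.
\end{CLA}

\begin{proof}
Suppose $g_c>m$. By \eqref{sum}, some color $a$ has $g_a\le m-m(m-1)/\Delta$. So $n_c-n_a\ge m(m-1)/\Delta-O(\Delta^{3/4})$, which is linear in $\Delta$.

Consider the $(c,a)$-chains of the colored graph induced on $Y$. Each contributes at most $2$ to $n_c-n_a$. Only $O(\Delta^{3/4})$ of them contain a vertex at which an edge of color $c$ or $a$ leaves $Y$. So some other chain makes a positive contribution. It is a path whose two ends both miss $c$. Swapping it decreases $g_c$ by $2$ and increases $g_a$ by $2$, and still $g_a\le m$. The parities are unchanged and $\sum_c\max\{g_c-m,0\}$ has decreased. Repeat until this sum is zero.
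\end{proof}

Identify the vertices of $M$ to a single vertex $u$, turning the edges inside $M$ into loops. Identify the new leaves attached to $M$ to another single vertex. For each $y\in Y$, color the $m$ edges between $y$ and $u$ with the $m$ colors missing at $y$. For each color $c$, give color $c$ to $(m-g_c)/2$ loops. By Claims~\ref{par} and~\ref{balance} these numbers are non-negative integers, and by \eqref{sum} they add up to $\binom m2$.

Every color now has degree $m$ at $u$. Since the vertices of $M$ have the same closed neighborhood, the number of edges from $u$ to any other vertex is a multiple of $m$. Split $u$ by Lemma~\ref{detach} and discard all new leaves. This restores $G^\circ$, with a proper coloring of all its edges. The set of colors present at each vertex of $A^*$ is the same as in the coloring of the frame. So $E^*$ receives at least $\theta$ colors, and we have a solution. \qed

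\end{document}
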